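\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\Pb{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\EX{\mathbb E_{\mathbf X}}
\newcommand\R{\mathbb R}
\newcommand\Hs{\mathbb H}
\newcommand\one{\mathbf 1}
\newcommand\tr{\operatorname{tr}}
\newcommand\tb{\widetilde\beta}
\newcommand\bb{\overline\beta}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\W{\mathcal W_r^R}
\newcommand\rn{\mathfrak r_n}

\title{Sharp Oracle Inequalities for Adaptive Prediction\\ in Functional Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study functional principal component regression with the dimension chosen by penalized least squares. Brunel, Mas and Roche proved an oracle inequality for its prediction error, with an unspecified leading constant, for independent sub-Gaussian scores and regularly decreasing eigenvalues. For a Mallows-type version of their rule we obtain a leading constant arbitrarily close to one and a remainder of order $1/n$, for every slope and every eigenvalue sequence, under fourth-moment assumptions alone. If the spectrum has no long plateau and no heavy tail, the selected estimator predicts as well as the best estimator of the collection, and as well as an oracle that knows the eigenfunctions. Averaging over the penalty constant gives an adaptive estimator that attains Pinsker's exact minimax constant on every Sobolev ellipsoid. For this last result the scores may be dependent and need only have bounded fourth moments. We show that the order four cannot be lowered.
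\end{abstract}

\section*{Introduction}

The functional linear model is the basic tool for predicting a real response $Y$ from a curve $X$. It reads
\begin{equation}\label{model}
Y=\langle\beta,X\rangle+\varepsilon ,
\end{equation}
where $X$ is a centred, square-integrable element of a separable Hilbert space $\Hs$ and the slope $\beta\in\Hs$ is unknown. The noise $\varepsilon$ is centred, independent of $X$, and has unknown variance $\sigma^2>0$. Let $\Gamma=\E[X\otimes X]$ be the covariance operator. The prediction error of an estimator $\hat\beta$ is $\|\hat\beta-\beta\|_\Gamma^2$, where $\|f\|_\Gamma^2=\langle\Gamma f,f\rangle$.

Functional principal component regression (FPCR) fits \eqref{model} by least squares on the first $m$ eigenfunctions of the empirical covariance operator; see Hall and Horowitz~\cite{HH}. Brunel, Mas and Roche~\cite{BMR} select $m$ by a penalized criterion. Their Theorem~1 bounds the mean prediction error by an unspecified multiple of the best bias--variance compromise, plus $C(1+\|\beta\|^2)/n$. It requires a noise moment of order $p>4$, independent sub-Gaussian scores, a spacing condition on the eigenvalues, and polynomial or exponential decrease. For eigenvalues of order $j^{-a}$ and a slope of regularity $r$, they deduce the minimax rate when $a+r>2$.

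Later work has mostly concerned a deterministic tuning parameter. Blanchard and M\"ucke~\cite{BM} and Wahl~\cite{W} obtain optimal rates for bounded and for sub-Gaussian designs respectively, and Hucker and Wahl~\cite{HW} replace spacing assumptions by an effective rank condition. Kim \textit{et al.}~\cite{K} give bounds for each individual slope when the scores are independent and sub-Gaussian. They also show that, for Gaussian designs, optimally tuned FPCR is within a constant factor of every monotone spectral filter. Celisse and Wahl~\cite{CW} study data-driven tuning of spectral filters by the discrepancy principle. All these bounds hold up to multiplicative constants.

Leading constants close to one are classical when the design is fixed; see Li~\cite{Li}, Kneip~\cite{Kn}, and Beran and D\"umbgen~\cite{BD}. In model \eqref{model}, Meister~\cite{Me} obtains the exact minimax constant for the integrated squared error. His estimator uses the parameters of the ellipsoid, and he raises the question of adaptation.

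In this paper we obtain the sharp constants for the prediction error. We use the criterion of~\cite{BMR} with Mallows' constant $2$, a different variance estimator and a different range of dimensions. Theorems~\ref{th1} and~\ref{th2} give the two oracle inequalities of~\cite{BMR} with leading constant arbitrarily close to one, for all $\beta\in\Hs$, under fourth moments and without independence. The first of them needs no assumption on the eigenvalues. Theorem~\ref{th3} gives an oracle inequality when only the kurtosis of each score is bounded. Under that condition, Theorem~\ref{th4} gives adaptive minimax rates for all $a>1$ and $r\geq0$, together with the exact constant. We do not address the finer effects treated in~\cite{HW,K}, such as self-induced regularization or errors smaller than $1/n$.

The main new step is Proposition~\ref{prop:norm}: the selection rule itself keeps the estimator bounded in $\Hs$. The empirical and theoretical norms then have to be compared in one direction only, and only up to an additive multiple of $\|\cdot\|^2$. No control of individual eigenfunctions is needed.

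Section~\ref{sec:def} defines the estimators. Section~\ref{sec:main} contains the oracle inequalities and the rates, and Section~\ref{sec:lower} the lower bounds. The auxiliary lemmas are proved in Section~\ref{sec:proofs} and in the Appendix.

\section{Definition of the estimators}\label{sec:def}

We observe $n\geq3$ independent copies $(Y_i,X_i)$ of $(Y,X)$. We write $\EX$ and $\Pb_{\mathbf X}$ for expectation and probability given $\mathbf X=(X_1,\dots,X_n)$. Let $\lambda_1\geq\lambda_2\geq\dots>0$ be the eigenvalues of $\Gamma$, let $(\psi_j)$ be an associated orthonormal basis of $\Hs$, and let $\Pi_m$ be the orthogonal projector onto $S_m=\operatorname{span}\{\psi_1,\dots,\psi_m\}$. The scores are $\xi_j=\langle X,\psi_j\rangle/\sqrt{\lambda_j}$.

\subsection{Collection of models}

Let $\Gamma_n=n^{-1}\sum_iX_i\otimes X_i$, with eigenelements $(\hat\lambda_j,\hat\psi_j)$ in non-increasing order, and let $\|f\|_{\Gamma_n}^2=\langle\Gamma_nf,f\rangle$. Denote by $\hat\Pi_m$ the orthogonal projector onto $\hat S_m=\operatorname{span}\{\hat\psi_j: j\leq m,\ \hat\lambda_j>0\}$.

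The vectors $v_j=(n\hat\lambda_j)^{-1/2}(\langle X_i,\hat\psi_j\rangle)_{i\leq n}$ with $\hat\lambda_j>0$ are orthonormal in $\R^n$. Using $\mathbf X$ only, complete them to an orthonormal basis $v_1,\dots,v_n$. The coordinates of $(Y_1,\dots,Y_n)$ in this basis are
\[
y_j=s_j+e_j,\qquad s_j=(n\hat\lambda_j)^{1/2}\langle\beta,\hat\psi_j\rangle,\qquad e_j=\sum_{i=1}^n(v_j)_i\,\varepsilon_i .
\]
The minimizer over $\hat S_m$ of the contrast $\gamma_n(f)=n^{-1}\sum_i(Y_i-\langle f,X_i\rangle)^2$ is
\[
\hat\beta_m=\sum_{j\leq m,\ \hat\lambda_j>0}(n\hat\lambda_j)^{-1/2}y_j\hat\psi_j .
\]
If $m=0$ or $\hat\lambda_m>0$, then $n\gamma_n(\hat\beta_m)=\sum_{m<j\leq n}y_j^2$.

\subsection{Model selection}

Fix an integer $1\leq M\leq n$ and set
\[
\hat N=\min\big(M,\ \#\{j:\hat\lambda_j\geq1/n\}\big),\qquad
\hat\sigma^2=\frac1{\lceil n/2\rceil}\sum_{j=\lfloor n/2\rfloor+1}^ny_j^2 .
\]
For $u\in(0,1)$, let $\hat m(u)$ be the smallest minimizer over $\{0,\dots,\hat N\}$ of
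\begin{equation}\label{crit}
\gamma_n(\hat\beta_m)+\frac1{1-u}\,\frac{\hat\sigma^2m}n .
\end{equation}
Our first estimator, $\tb=\hat\beta_{\hat m(1/2)}$, corresponds to Mallows' penalty $2\hat\sigma^2m/n$.

\subsection{Averaging over the penalty constant}

Let $\rho\in(0,1/2]$, and let $\bar u$ be the point of $[\rho,1-\rho]$ closest to $u$. Our second estimator is
\[
\bb=\int_0^1\hat\beta_{\hat m(\bar u)}\,du=\sum_{j\leq\hat N}\hat w_j(n\hat\lambda_j)^{-1/2}y_j\hat\psi_j .
\]
Since $\hat m(\cdot)$ is non-increasing, the set $\{u\in(0,1):\hat m(\bar u)\geq j\}$ is an interval with endpoints $0$ and $\hat w_j$. Thus $\bb$ shrinks the principal components with non-increasing weights. It is a variant of the monotone shrinkage of Beran and D\"umbgen~\cite{BD}; see also Ma \textit{et al.}~\cite{MFS}.

\section{Main results}\label{sec:main}

We write
\[
b_m=\|\beta-\Pi_m\beta\|_\Gamma^2,\qquad \hat b_m=\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2,\qquad\Lambda_m=\sum_{j>m}\lambda_j .
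\]

\subsection{Assumptions}

Each statement specifies which of the following assumptions it uses. Here $\kappa\geq1$.
\begin{description}
\item[A1] $\E[\varepsilon^4]\leq\kappa\sigma^4$.
\item[A2] $\E[\xi_j^4]\leq\kappa$ for all $j$.
\item[A3] $\E[\langle X,f\rangle^4]\leq\kappa\|f\|_\Gamma^4$ for all $f\in\Hs$.
\item[A4] There is $c_0$ such that $\Lambda_m\leq c_0m\lambda_m$ for all $m\geq1$.
\item[A5] $\limsup_{m\to\infty}\lambda_{\lceil(1+\delta)m\rceil}/\lambda_m<1$ for every $\delta>0$.
\end{description}
For the rates we consider the two usual cases:
\[
\textbf{(P)}\quad\lambda_j\asymp j^{-a},\ a>1;\qquad\qquad\textbf{(E)}\quad\lambda_j\asymp\exp(-j^a),\ a>0 .
\]

Assumption \textbf{A2} is the condition on the scores used in~\cite{HH}. It is strictly weaker than \textbf{A3}, as is seen by taking $\xi_j=\sqrt2\cos(\pi jU)$ with $U$ uniform on $[0,1]$.

The hypotheses of \cite[Theorem 1]{BMR} imply all five assumptions. Indeed, for independent scores \textbf{A2} gives \textbf{A3} with constant $\max(3,\kappa)$. Each of \textbf{(P)} and \textbf{(E)} gives \textbf{A4}, by comparison with an integral. Finally, \textbf{A5} holds when $(j\lambda_j)$ is eventually non-increasing, as it is in~\cite{BMR}. Assumption \textbf{A5} also holds under \textbf{(E)} and when $\lambda_j\sim cj^{-a}$. It allows multiple eigenvalues.

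Constants may change from line to line. The letter $C$ denotes a constant depending only on $\kappa$, and $C'$ one that may also depend on the sequence $(\lambda_j)$. Any further dependence is shown by a subscript.

\subsection{Upper bound on the empirical risk}

In this subsection $\mathbf X$ is fixed and arbitrary. The noise is controlled by the following lemma, proved in Section~\ref{sec:noise}.

\begin{lemma}\label{lem:noise}
Assume \textbf{A1}. Let $\delta\in(0,1]$ and let $a_1,\dots,a_n\in[0,1]$ be functions of $\mathbf X$. Then
\begin{align}
\EX\max_{0\leq m\leq n}\Big\{\Big|\sum_{j\leq m}a_j(e_j^2-\sigma^2)\Big|-\delta\sigma^2\sum_{j\leq m}a_j\Big\}&\leq C\delta^{-4}\sigma^2,\label{n1}\\
\EX\max_{0\leq m\leq n}\Big\{\Big|\sum_{j>m}s_je_j\Big|-\delta\sum_{j>m}s_j^2\Big\}&\leq C\delta^{-1}\sigma^2,\label{n2}\\
\Pb_{\mathbf X}\big(\hat\sigma^2<(1-\delta)\sigma^2\big)&\leq C\delta^{-2}n^{-1}.\label{n3}
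\end{align}
\end{lemma}

In the next two proofs we take $\delta=\rho^2/4$, $a_j=(n\hat\lambda_j)^{-1}$ for $j\leq\hat N$, and $a_j=0$ for $j>\hat N$. Let $T$ be the sum of four non-negative variables: the maximum in \eqref{n1} with these weights, the same maximum with all weights equal to $1$, the maximum in \eqref{n2}, and $n\sigma^2\one\{\hat\sigma^2<(1-\delta)\sigma^2\}$. Then
\begin{equation}\label{T}
\EX T\leq C\rho^{-8}\sigma^2,\qquad \hat\sigma^2x\geq(1-\delta)\sigma^2x-T\quad\text{for }0\leq x\leq n .
\end{equation}
For $u\in[0,1]$ define
\[
\hat F(u)=2\min_{0\leq m\leq M}\Big\{(1-u)\hat b_m+u\frac{\sigma^2m}n\Big\}.
\]

\begin{proposition}\label{prop:emp}
Assume \textbf{A1}. For every $\rho\in(0,1/2]$,
\[
\EX\|\tb-\beta\|_{\Gamma_n}^2\leq(1+C\rho)\hat F(1/2)+\frac{C\Theta}n,\qquad
\EX\|\bb-\beta\|_{\Gamma_n}^2\leq(1+C\rho)\int_0^1\hat F(u)\,du+\frac{C\Theta}n,
\]
where $\Theta=\rho^{-8}\sigma^2+(1+\tr\Gamma_n)\|\beta\|^2$.
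\end{proposition}

\begin{proof}
Put $B_m=\sum_{j>m}s_j^2=n\hat b_m$, $E_m=\sum_{j\leq m}e_j^2$, $Z_m=\sum_{j>m}s_je_j$ and
\[
J_u(m)=(1-u)B_m+u\sigma^2m .
\]
Let $u\in[\rho,1-\rho]$, so that $B_m+\sigma^2m\leq J_u(m)/\rho$. Minimizing \eqref{crit} is the same as minimizing
\begin{align*}
K_u(m)&=(1-u)(B_m+2Z_m-E_m)+\hat\sigma^2m\\
&=J_u(m)+2(1-u)Z_m-(1-u)(E_m-\sigma^2m)+(\hat\sigma^2-\sigma^2)m .
\end{align*}
By the definition of $T$, for all $m\leq n$,
\[
K_u(m)\geq J_u(m)-2\delta(B_m+\sigma^2m)-4T\geq(1-\rho/2)J_u(m)-4T .
\]
On the other hand, $\EX\hat\sigma^2-\sigma^2\leq2\hat\lambda_{\lfloor n/2\rfloor+1}\|\beta\|^2\leq4\tr\Gamma_n\|\beta\|^2/n$. Hence $\EX K_u(m)\leq J_u(m)+4\tr\Gamma_n\|\beta\|^2$ for each $m\leq\hat N$. If $\hat N<m\leq M$, then $\hat\lambda_{\hat N+1}<1/n$, so that $J_u(\hat N)\leq J_u(m)+\|\beta\|^2$. These three facts give
\begin{equation}\label{level}
2\,\EX J_u(\hat m(u))\leq(1+\rho)\,n\hat F(u)+C\Theta .
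\end{equation}
The first claim follows, since $n\|\hat\beta_m-\beta\|_{\Gamma_n}^2=B_m+E_m\leq2(1+\delta)J_{1/2}(m)+T$ for $m\leq\hat N$.

For the second claim, note that for $w\in[0,1]$
\begin{equation}\label{layers}
w^2=\int_0^w2u\,du,\qquad(1-w)^2=\int_w^12(1-u)\,du,\qquad-2w(1-w)=\int_w^12(1-2u)\,du .
\end{equation}
Set $\hat w_j=0$ for $j>\hat N$ and expand the squares in $n\|\bb-\beta\|_{\Gamma_n}^2=\sum_j(\hat w_je_j-(1-\hat w_j)s_j)^2$. This gives
\[
n\|\bb-\beta\|_{\Gamma_n}^2=2\int_0^1\big[uE_m+(1-u)B_m+(1-2u)Z_m\big]_{m=\hat m(\bar u)}\,du .
\]
Since $J_u\leq J_{\bar u}/(1-\rho)$, the bracket is at most
\[
J_u(m)+\delta(B_m+\sigma^2m)+2T\leq(1+3\rho)J_{\bar u}(m)+2T .
\]
Now apply \eqref{level} at $\bar u$. The function $\hat F$ is concave and non-negative, so $\max\hat F\leq2\int_0^1\hat F$. Therefore $\int_0^1\hat F(\bar u)\,du\leq(1+4\rho)\int_0^1\hat F$, which ends the proof.
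\end{proof}

The variance of $\hat\beta_m$ in the norm of $\Hs$ is $\sigma^2\sum_{j\leq m}a_j$, which is not bounded over the collection. The next result shows that the selected estimator is nevertheless bounded.

\begin{proposition}\label{prop:norm}
Assume \textbf{A1}. For every $\rho\in(0,1/2]$, both $\EX\|\tb\|^2$ and $\EX\|\bb\|^2$ are at most $C\rho^{-10}(\sigma^2+\|\beta\|^2)$.
\end{proposition}

\begin{proof}
By Jensen's inequality it is enough to treat $\hat\beta_m$ with $m=\hat m(u)$ and $u\in[\rho,1-\rho]$. Comparing the criterion at $m$ and at $l-1$ gives
\[
\sum_{j=l}^m\big(y_j^2-(1+\rho)\hat\sigma^2\big)\geq0,\qquad1\leq l\leq m .
\]
Multiply by $a_l-a_{l-1}\geq0$, where $a_0=0$, and sum over $l$. With $x=\sum_{j\leq m}a_j$, this and \eqref{T} yield
\[
\|\hat\beta_m\|^2=\sum_{j\leq m}a_jy_j^2\geq(1+\rho)\hat\sigma^2x\geq(1+\rho/2)\sigma^2x-2T .
\]
Let $\theta^2=(1+\rho/4)/(1+\rho/2)$. Then
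\[
\|\hat\beta_m-\hat\Pi_m\beta\|^2=\sum_{j\leq m}a_je_j^2\leq(1+\rho/4)\sigma^2x+T\leq\theta^2\|\hat\beta_m\|^2+3T .
\]
Hence $(1-\theta)\|\hat\beta_m\|\leq\|\beta\|+\sqrt{3T}$. As $1-\theta\geq\rho/10$, the result follows from \eqref{T}.
\end{proof}

\subsection{Oracle inequalities}

For $\eta\in(0,1/2]$ and $m\geq1$ set
\[
m_\eta=\#\{j:\lambda_j>(1-\eta)\lambda_m\},\qquad d_\eta(m)=m_\eta+\frac{4\kappa}{\eta^2n}\Big(\frac{\Lambda_m}{\lambda_m}\Big)^2,
\]
and let $d_\eta(0)=0$. Our first theorem makes no assumption on the eigenvalues.

\begin{theorem}\label{th1}
Assume \textbf{A1} and \textbf{A3}, and take $M=n$. For all $\beta\in\Hs$ and $\eta\in(0,1/2]$,
\begin{align}
\E\|\tb-\beta\|_\Gamma^2&\leq(1+\eta)\,\E\min_{m\geq0}\Big\{\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2+\frac{\sigma^2m}n\Big\}+C_\eta(1+\tr\Gamma)\frac{\sigma^2+\|\beta\|^2}n,\label{or1}\\
\E\|\tb-\beta\|_\Gamma^2&\leq(1+\eta)\inf_{m\geq0}\Big\{\|\beta-\Pi_m\beta\|_\Gamma^2+\frac{\sigma^2d_\eta(m)}n\Big\}+C_\eta(1+\tr\Gamma)\frac{\sigma^2+\|\beta\|^2}n.\label{or2}
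\end{align}
\end{theorem}

\paragraph{Sketch of proof.}
We pass from the empirical norm to the prediction norm on events of the form
\[
G(\eta,\mu)=\big\{(1-\eta)\|f\|_\Gamma^2\leq\|f\|_{\Gamma_n}^2+\mu\|f\|^2\ \text{ for all }f\in\Hs\big\}.
\]
By Lemma~\ref{lem:G} (Section~\ref{sec:G}) one may take $\mu$ of order $1/n$, and Proposition~\ref{prop:norm} then pays for the term $\mu\|f\|^2$. To reach \eqref{or2}, we compare $S_m$ with the span of the empirical eigenfunctions whose eigenvalues exceed $(1-\eta/2)\lambda_m$. This creates a gap whatever the spacing of the $\lambda_j$.

\begin{proof}
Let $f$ be $\tb-\beta$ or $\bb-\beta$, and let $G=G(\rho,\mu_\rho)$ with $\mu_\rho$ as in Lemma~\ref{lem:G}(a). Then
\[
\|f\|_\Gamma^2\leq(1+2\rho)\|f\|_{\Gamma_n}^2+(2\mu_\rho+\lambda_1\one_{G^c})\|f\|^2 .
\]
The event $G$ depends on $\mathbf X$ only, so Proposition~\ref{prop:norm} and Lemma~\ref{lem:G}(a) give
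\begin{equation}\label{change}
\E\|f\|_\Gamma^2\leq(1+2\rho)\E\|f\|_{\Gamma_n}^2+C_\rho\tr\Gamma\,\frac{\sigma^2+\|\beta\|^2}n .
\end{equation}
Take for $\rho$ a small multiple of $\eta$. Proposition~\ref{prop:emp} then proves \eqref{or1}, even with $1+\eta/3$ in place of $1+\eta$.

Now let $m\geq1$, $t=(1-\eta/2)\lambda_m$, $k=\#\{j:\hat\lambda_j>t\}$ and $\hat Q=I-\hat\Pi_k$. The projector $\hat Q$ commutes with $\Gamma_n$, and $\Gamma_n\hat Q\leq t\hat Q$. Splitting $\beta$ into $\beta-\Pi_m\beta$ and $\Pi_m\beta$, we get
\begin{equation}\label{split}
\hat b_k=\|\hat Q\beta\|_{\Gamma_n}^2\leq(1+\eta/3)\|\beta-\Pi_m\beta\|_{\Gamma_n}^2+(1+3/\eta)\,t\|\hat Q\Pi_m\beta\|^2 .
\end{equation}
We have $\E\|\beta-\Pi_m\beta\|_{\Gamma_n}^2=b_m$ and $k\leq n$. Parts (a) and (b) of Lemma~\ref{lem:direct} in the Appendix therefore give, for $u\in[0,1]$,
\begin{equation}\label{transfer}
\E\hat F(u)\leq2(1+\eta/3)\Big\{(1-u)b_m+u\frac{\sigma^2d_\eta(m)}n\Big\}+C_\eta\tr\Gamma\,\frac{\|\beta\|^2}n .
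\end{equation}
For $m=0$ this inequality is immediate. Taking $u=1/2$ and using $(1+\eta/3)^2\leq1+\eta$ proves \eqref{or2}.
\end{proof}

For an arbitrary spectrum, $d_\eta(m)$ cannot be replaced by $m$, whatever the estimator (Remark~\ref{rem:sharp}). Under \textbf{A4} and \textbf{A5} it can. Consider the three benchmarks
\[
\cR_1(m)=b_m+\frac{\sigma^2m}n,\qquad\cR_2(m)=\E\|\beta-\hat\Pi_m\beta\|_\Gamma^2+\frac{\sigma^2m}n,\qquad\cR_3(m)=\E\|\hat\beta_m-\beta\|_\Gamma^2 .
\]
The first is the ideal risk when the eigenfunctions are known. The second, with a larger penalty, appears in the second inequality of \cite[Theorem 1]{BMR}. The third is the exact risk of FPCR in dimension $m$. For a sequence $w$ with values in $[0,1]$, set also
\[
\cR(w)=\sum_{j\geq1}\Big((1-w_j)^2\lambda_j\langle\beta,\psi_j\rangle^2+\frac{\sigma^2}nw_j^2\Big).
\]
If $w$ is non-increasing and square-summable, and $m(u)=\#\{j:w_j>u\}$, then \eqref{layers} gives
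\begin{equation}\label{Rw}
\cR(w)=2\int_0^1\Big\{(1-u)b_{m(u)}+u\frac{\sigma^2m(u)}n\Big\}du .
\end{equation}

\begin{theorem}\label{th2}
Assume \textbf{A1}, \textbf{A3}, \textbf{A4} and \textbf{A5}, and take $M=n$. For all $\beta\in\Hs$, $\delta>0$ and $i\in\{1,2,3\}$,
\begin{equation}\label{or3}
\E\|\tb-\beta\|_\Gamma^2\leq(1+\delta)\inf_{m\geq0}\cR_i(m)+C'_\delta\frac{\sigma^2+\|\beta\|^2}n .
\end{equation}
Moreover, with the infimum taken over all non-increasing sequences $w$ in $[0,1]$,
\begin{equation}\label{or4}
\E\|\bb-\beta\|_\Gamma^2\leq(1+C\rho)\inf_w\cR(w)+C'_\rho\frac{\sigma^2+\|\beta\|^2}n .
\end{equation}
\end{theorem}

\begin{proof}
It is enough to prove \eqref{or3} with $1+C\delta$ for $\delta\leq1/4$. Write $\tau$ for any term bounded by $C'_\delta(\sigma^2+\|\beta\|^2)/n$. By \textbf{A5} there is $\eta\in(0,\delta]$ such that $\lambda_{\lceil(1+\delta)m\rceil}\leq(1-\eta)\lambda_m$ for all large $m$. Hence
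\begin{equation}\label{plateau}
m_\eta\leq(1+\delta)m+C'_\delta\qquad\text{for all }m\geq1 .
\end{equation}
Choose $c_1>0$ with $4\kappa c_0^2c_1\leq\delta\eta^2$ and $5(1+2c_0)\sqrt{\kappa c_1}\leq\delta$. Let $m^*$ be the largest $m\geq1$ such that $m\leq c_1n$ and $\lambda_m\geq4\mu_{\eta/4}/\eta$, and let $m^*=0$ if there is none. As $\lambda_j\leq\tr\Gamma/j$, we have $\lambda_{m^*+1}\leq C'_\delta/n$, and so $b_{m^*}\leq\tau$.

For $m\leq m^*$, \textbf{A4} and \eqref{plateau} give $d_\eta(m)\leq(1+2\delta)m+C'_\delta$. Applying \eqref{transfer} at $\min(m,m^*)$, we obtain for all $m\geq0$ and $u\in[0,1]$
\[
\E\hat F(u)\leq2(1+C\delta)\Big\{(1-u)b_m+u\frac{\sigma^2m}n\Big\}+\tau .
\]
Combine this with Proposition~\ref{prop:emp} and \eqref{change}, taking $\rho=2\delta$. The choice $u=1/2$ gives \eqref{or3} for $i=1$. The choice $m=m(u)$, together with \eqref{Rw}, gives \eqref{or4}.

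It remains to show that $\inf\cR_1\leq(1+C\delta)\cR_i(m)+\tau$ for $i=2,3$ and all $m$. For $m=0$ the three benchmarks coincide. Given $\mathbf X$, the $e_j$ are centred and uncorrelated with variance $\sigma^2$, so
\[
\cR_3(m)=\E\|\beta-\hat\Pi_m\beta\|_\Gamma^2+\frac{\sigma^2}n\E V_m,\qquad V_m=\sum_{j\leq m,\ \hat\lambda_j>0}\frac{\|\hat\psi_j\|_\Gamma^2}{\hat\lambda_j}.
\]
For $1\leq m\leq m^*$, Lemma~\ref{lem:reverse} in the Appendix gives
\[
b_{m_\eta}\leq(1+\delta)\E\|\beta-\hat\Pi_m\beta\|_\Gamma^2+\tau,\qquad\E V_m\geq(1-\delta)m-C_\eta .
\]
With \eqref{plateau}, this shows that $\cR_1(m_\eta)\leq(1+C\delta)\cR_i(m)+\tau$. For $m>m^*$ we have $V_m\geq V_{m^*}$, and so $\cR_1(m^*)\leq\sigma^2m^*/n+\tau\leq(1+C\delta)\cR_i(m)+\tau$.
\end{proof}

We now assume only \textbf{A2} on the distribution of the scores. No estimator can then satisfy \eqref{or3} for $\cR_1$ in general (Remark~\ref{rem:A3}), but a slightly weaker inequality holds.

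\begin{theorem}\label{th3}
Assume \textbf{A1}, \textbf{A2} and \textbf{A4}. Take $M=\lceil\sqrt n/\ln n\rceil$ and set $M_0=M/(4c_0+1)$. For all $\beta\in\Hs$,
\[
\E\|\tb-\beta\|_\Gamma^2\leq C'\inf_{1\leq m\leq M_0}\Big\{\|\beta-\Pi_m\beta\|_\Gamma^2+\big(\sigma^2+m\lambda_m\|\beta\|^2\big)\frac mn\Big\}+C'\frac{\sigma^2+\|\beta\|^2}n .
\]
\end{theorem}

\begin{remark}
Since $\Gamma$ has finite trace, $m\lambda_m\to0$. On bounded sets of slopes, the additional term is thus negligible compared with $\sigma^2m/n$ when $m$ is large.
\end{remark}

\begin{proof}
By \textbf{A4}, $(M-m)\lambda_M\leq c_0m\lambda_m$. Hence $\lambda_m\geq4\lambda_M$ for $1\leq m\leq M_0$, and Lemma~\ref{lem:direct}(c) applies to these $m$. Let $\eta\in(0,1/4]$. With $k$ as in \eqref{split},
\[
\hat b_{\min(k,M)}\leq\hat b_k+\hat\lambda_{M+1}\|\beta\|^2\one\{k>M\}.
\]
So \eqref{split} and parts (a) and (c) of Lemma~\ref{lem:direct} give
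\begin{equation}\label{transfer2}
\E\hat F(u)\leq2(1+\eta)\Big\{(1-u)b_m+u\frac{\sigma^2d_\eta(m)}n\Big\}+C'_\eta(1+m^2\lambda_m)\frac{\|\beta\|^2}n .
\end{equation}
For $m=0$ this holds without the last term.

Next let $1\leq L\leq M_0$, and define $t$ and $\hat Q$ as in \eqref{split} with $m=L$. Let $\check\beta$ be $\tb$ or $\bb$, and put $h=\check\beta-\Pi_L\beta$. Let $\hat P$ be the spectral projector of $\Gamma_n$ on $[\lambda_M/2,\infty)$. Since $t\geq\lambda_M$, we have $I-\hat P\leq\hat Q$. On $G=G(\eta,\eta\lambda_M)$ the min--max principle gives $\hat\lambda_M\geq(1-2\eta)\lambda_M\geq\lambda_M/2$, so that $\hat P\check\beta=\check\beta$. Therefore, on $G$,
\[
(1-\eta)\|h\|_\Gamma^2\leq\|h\|_{\Gamma_n}^2+\eta\lambda_M\big(\|\hat Ph\|^2+\|(I-\hat P)\Pi_L\beta\|^2\big)\leq(1+2\eta)\|h\|_{\Gamma_n}^2+t\|\hat Q\Pi_L\beta\|^2 .
\]
The vectors $h$ and $\check\beta-\beta$ differ by $\beta-\Pi_L\beta$. We pass from one to the other, in both norms, by $(x+y)^2\leq(1+\eta)x^2+2y^2/\eta$. On $G^c$ we use $\|\cdot\|_\Gamma^2\leq\lambda_1\|\cdot\|^2$, Proposition~\ref{prop:norm} and Lemma~\ref{lem:G}(b). With Lemma~\ref{lem:direct}(c), we obtain
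\begin{equation}\label{change2}
\E\|\check\beta-\beta\|_\Gamma^2\leq(1+C\eta)\E\|\check\beta-\beta\|_{\Gamma_n}^2+C'_\eta\Big(b_L+\frac{L^2\lambda_L\|\beta\|^2}n+\frac{\sigma^2+\|\beta\|^2}{\rho^{10}n}\Big).
\end{equation}
Take $\eta=\rho=1/4$, $u=1/2$ and $L=m$. By \textbf{A4}, $m_\eta\leq(1+2c_0)m$ and $d_\eta(m)\leq C'm$. The theorem follows from Proposition~\ref{prop:emp}, \eqref{transfer2} and \eqref{change2}.
\end{proof}

\subsection{Convergence rates and exact constants}

For $r\geq0$ and $R>0$, let $\W=\{f\in\Hs:\sum_jj^r\langle f,\psi_j\rangle^2\leq R^2\}$. We first recall the weights and the risk given by Pinsker's theory~\cite{P}.

Under \textbf{(P)}, put $\alpha_j=(j^r/\lambda_j)^{1/2}$ and $w_j=(1-\vartheta\alpha_j)_+$, where $\vartheta>0$ is the unique solution of
\begin{equation}\label{pinsker}
\frac{\sigma^2}n\sum_j\alpha_j(1-\vartheta\alpha_j)_+=\vartheta R^2 .
\end{equation}
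Set $m_n=\#\{j:w_j>0\}$, $\rn=\sigma^2n^{-1}\sum_jw_j$ and $p=a+r$. As $n\to\infty$ we have $\vartheta\to0$, $m_n\asymp\vartheta^{-2/p}$, $\sum_jw_j\asymp m_n$ and $\sum_j\alpha_jw_j\asymp m_n/\vartheta$. Hence
\[
m_n\asymp n^{1/(p+1)},\qquad\rn\asymp\vartheta^2\asymp m_n/n\asymp n^{-p/(p+1)} .
\]
If $\lambda_j\sim cj^{-a}$, Riemann sums give the familiar expression
\[
\rn\sim\big((p+1)cR^2\big)^{1/(p+1)}\Big(\frac{p\,\sigma^2}{(p+2)n}\Big)^{p/(p+1)} .
\]
Under \textbf{(E)}, put $m_n=\lceil(\ln n)^{1/a}\rceil$, $w_j=\one\{j\leq m_n\}$ and $\rn=\sigma^2(\ln n)^{1/a}/n$.

\begin{theorem}\label{th4}
Assume \textbf{A1} and \textbf{A2}. Take $M=\lceil\sqrt n/\ln n\rceil$ and $\rho=1/(2\ln\ln(n+16))$. For all $r\geq0$ and $R>0$, the following bounds hold as $n\to\infty$.
\begin{description}
\item[Polynomial case.] Under \textbf{(P)}, $\sup_{\beta\in\W}\E\|\tb-\beta\|_\Gamma^2=O(n^{-(a+r)/(a+r+1)})$. If \textbf{A5} also holds, then
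\begin{equation}\label{exact}
\sup_{\beta\in\W}\E\|\bb-\beta\|_\Gamma^2\leq(1+o(1))\,\rn .
\end{equation}
\item[Exponential case.] Under \textbf{(E)}, inequality \eqref{exact} holds for both $\bb$ and $\tb$.
\end{description}
\end{theorem}

\begin{remark}
The estimators use none of $a$, $r$, $R$, $\sigma$, $\kappa$ or $\Gamma$. By Proposition~\ref{prop:lower}, no estimator improves on \eqref{exact} when the noise is Gaussian, even if it knows all of them.
\end{remark}

\begin{proof}
On $\W$ we have $\|\beta\|\leq R$ and $b_m\leq R^2\lambda_{m+1}m^{-r}$. Under \textbf{(P)}, $p>1$, so $m_n\leq M_0$ for large $n$. The first claim is Theorem~\ref{th3} with $m=m_n$.

In both cases $w$ is non-increasing and $\sup_{\W}\cR(w)\leq(1+o(1))\rn$. Under \textbf{(E)} this holds because $b_{m_n}=O(1/n)$. Under \textbf{(P)}, the inequality $1-w_j\leq\vartheta\alpha_j$ and \eqref{pinsker} give
\[
\cR(w)\leq\vartheta^2R^2+\frac{\sigma^2}n\sum_jw_j^2=\frac{\sigma^2}n\sum_jw_j(\vartheta\alpha_j+w_j)=\rn .
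\]
Take $L=\lceil m_n\ln n\rceil$ under \textbf{(P)} and $L=m_n$ under \textbf{(E)}. Then $L\leq M_0$ for large $n$, and
\[
\sup_{\W}b_L+\frac1n\max_{1\leq m\leq L}m^2\lambda_m+\frac1{\rho^{10}n}=o(\rn).
\]
For the middle term under \textbf{(P)} we used $2-a<1$.

Fix $\delta\in(0,1/4]$ and choose $\eta\leq\delta$ as in \eqref{plateau}. Since $M^2\leq4n$, we have $d_\eta(m)\leq(1+\delta)m+C'_\delta$ for $m\leq M$. Apply \eqref{transfer2} with $m=m(u)\leq m_n$, integrate over $u$ and use \eqref{Rw}. Proposition~\ref{prop:emp} and \eqref{change2} then give
\[
\E\|\bb-\beta\|_\Gamma^2\leq(1+C\delta)(1+C\rho)\cR(w)+o(\rn)
\]
uniformly on $\W$. Let $n\to\infty$ and then $\delta\to0$. For $\tb$ under \textbf{(E)}, argue in the same way with $u=1/2$ and $m=m_n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Optimality of the constants}

Suppose that $\varepsilon$ is Gaussian. Draw $\beta=\sum_{j\leq m}(x_j/\lambda_j)^{1/2}g_j\psi_j$, where $x_j>0$ and the $g_j$ are independent standard normal variables. Let $\xi^{(i)}\in\R^m$ contain the first $m$ scores of $X_i$. The posterior covariance of $(\sqrt{x_j}g_j)_{j\leq m}$ is the inverse of $\operatorname{diag}(1/x_j)+\sigma^{-2}\sum_i\xi^{(i)}\xi^{(i)\top}$. The trace of the inverse is convex on positive definite matrices, so Jensen's inequality gives, for every estimator $\hat\beta$,
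\begin{equation}\label{bayes}
\E_{\rm prior}\E\|\hat\beta-\beta\|_\Gamma^2\geq\sum_{j\leq m}\Big(\frac1{x_j}+\frac n{\sigma^2}\Big)^{-1}.
\end{equation}

\begin{remark}\label{rem:sharp}
Take $x_j=\lambda_j/m$, so that $\E_{\rm prior}\|\beta\|^2=1$. For fixed $m$ and $n\to\infty$, the right side of \eqref{bayes} is equivalent to $\sigma^2m/n$, while $\inf\cR_1\leq\sigma^2m/n$. Letting $m\to\infty$ afterwards, we see that no estimator satisfies \eqref{or3} for $\cR_1$ with a leading constant smaller than one.

Now let $X$ be Gaussian, with eigenvalues constant on blocks $l_k<j\leq l_{k+1}$, and take $m=l_{k+1}$. For each $\beta\in S_m$ the eigenbasis can be chosen so that $\beta\in S_{l_k+1}$, and this choice does not affect the data. By the same argument, a leading constant valid for every eigenbasis is at least $\limsup_kl_{k+1}/l_k$. This quantity can exceed one under \textbf{(P)}, and can be infinite for a general spectrum. So \textbf{A5} cannot be dropped from Theorem~\ref{th2}, and $d_\eta(m)$ cannot be replaced by a fixed multiple of $m$ in \eqref{or2}.
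\end{remark}

The next result is Pinsker's argument~\cite{P}, combined with \eqref{bayes}.

\begin{proposition}\label{prop:lower}
If $\varepsilon$ is Gaussian and \textbf{(P)} or \textbf{(E)} holds, then
\[
\inf_{\hat\beta}\sup_{\beta\in\W}\E\|\hat\beta-\beta\|_\Gamma^2\geq(1-o(1))\,\rn .
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/2)$. Under the prior, $\sum_jj^r\langle\beta,\psi_j\rangle^2=\sum_{j\leq m}z_jg_j^2$ with $z_j=j^rx_j/\lambda_j$.

Under \textbf{(P)}, take $m=m_n$ and $x_j=(1-\delta)\sigma^2w_j/(n(1-w_j))$. The right side of \eqref{bayes} is at least $(1-\delta)\rn$. By \eqref{pinsker}, $\sum_jz_j=(1-\delta)R^2$, and $z_j\leq\sigma^2/(n\vartheta^2)=O(1/m_n)$.

Under \textbf{(E)}, take $m=\lfloor((1-2\delta)\ln n)^{1/a}\rfloor$ and $x_j=n^{-\delta}\lambda_j$. Then $nx_m\to\infty$, so the right side of \eqref{bayes} is equivalent to $(1-2\delta)^{1/a}\rn$. Here $\sum_jz_j\leq m^{r+1}n^{-\delta}$.

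In both cases, Bernstein's inequality shows that $\pi_n=\Pb_{\rm prior}(\beta\notin\W)$ decreases faster than any power of $n$. Project $\hat\beta$, in the norm $\|\cdot\|_\Gamma$, onto the compact convex set $\W\cap S_m$. This does not increase the loss when $\beta$ lies in that set. After projection, the event $\{\beta\notin\W\}$ contributes at most
\[
2\lambda_1\E_{\rm prior}\big[(R^2+\|\beta\|^2)\one\{\beta\notin\W\}\big]=O(\sqrt{\pi_n})=o(\rn)
\]
to the left side of \eqref{bayes}. It remains to let $\delta\to0$.
\end{proof}

\subsection{Four moments are necessary}

\begin{proposition}\label{prop:four}
Let $a>1$ and $q>2$. There is a centred $X$ with $\lambda_j=j^{-a}$ and $\sup_j\E|\xi_j|^q<\infty$ such that, for any noise distribution, all $r\geq0$, $R>0$ and all $n$,
\[
\inf_{\hat\beta}\sup_{\beta\in\W}\E\|\hat\beta-\beta\|_\Gamma^2\geq\frac{R^2}{2\cdot4^{a+r}}\,(2n)^{-(a+r)(1-2/q)} .
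\]
\end{proposition}

This is slower than $n^{-(a+r)/(a+r+1)}$ whenever $a+r<2/(q-2)$. Such pairs $(a,r)$ exist for every $q<4$. Hence Theorem~\ref{th4} becomes false, for any estimator, if the exponent $4$ in \textbf{A2} is lowered.

\begin{proof}
We define the scores independently on the blocks $d\leq j<2d$, where $d=1,2,4,\dots$. Let $\nu=d^{-1/2}(1,\dots,1)\in\R^d$ and let $g$ be standard normal in $\R^d$. Let $\pi=d^{-q/(q-2)}$, and let $\zeta_d$ be independent of $g$, equal to $\pm\pi^{-1/2}$ with probability $\pi/2$ each and to $0$ otherwise. Set
\[
(\xi_j)_{d\leq j<2d}=g-(\nu^\top g)\nu+\zeta_d\nu,\qquad X=\sum_jj^{-a/2}\xi_j\psi_j .
\]
The scores are centred and orthonormal. Their $q$th moments are bounded, because $\E|\zeta_d/\sqrt d|^q=1$. The vector $f_d=d^{-1/2}\sum_{d\leq j<2d}j^{a/2}\psi_j$ satisfies
\[
\langle f_d,X\rangle=\zeta_d,\qquad\|f_d\|_\Gamma=1,\qquad\sum_jj^r\langle f_d,\psi_j\rangle^2\leq(2d)^{a+r}.
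\]
Let $d$ be the smallest power of two with $d\geq(2n)^{1-2/q}$. Then $n\pi\leq1/2$, so with probability at least $1/2$ we have $\langle f_d,X_i\rangle=0$ for all $i$. On this event the slopes $cf_d$ and $-cf_d$ produce the same data. Every estimator therefore has risk at least $c^2/2$ at one of them. Take $c^2=R^2(2d)^{-(a+r)}$.
\end{proof}

\begin{remark}\label{rem:A3}
With $q=4$ and $a<2$, this design satisfies \textbf{A2}, \textbf{A4} and \textbf{A5}. Every estimator has risk at least $1/2$ at one of the slopes $\pm f_d$. Yet for these slopes $\cR_1(2d)=O(n^{-1/2})$ and $\|f_d\|^2/n=O(n^{a/2-1})$. So \textbf{A3} cannot be weakened to \textbf{A2} in Theorem~\ref{th2}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:noise}}\label{sec:noise}

We work conditionally on $\mathbf X$ and, by scaling, assume $\sigma=1$. Write $\boldsymbol\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)^\top$. We use twice the inequality $(|z|-c)_+\leq z^4/c^3$, valid for $c>0$.

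\paragraph{Proof of \eqref{n1}.}
Let $\bar x=\sum_ja_j$. Interpolate linearly between the matrices $\sum_{j\leq m}a_jv_jv_j^\top$, and keep the last one for $x\geq\bar x$. This gives a non-decreasing family $0\leq A(x)\leq I$ with $\tr A(x)=\min(x,\bar x)$. Put $U(x)=\boldsymbol\varepsilon^\top A(x)\boldsymbol\varepsilon-\tr A(x)$. We must bound the mean of $\sup_{x\leq\bar x}(|U(x)|-\delta x)$.

Fix $x\geq1$ and let $A=A(x)$. Then $0\leq A_{ii}\leq1$ and $\sum_{i,l}A_{il}^2\leq\tr A\leq x$. Split $U(x)=U_1+U_2+U_3$, where
\[
U_1=2\sum_i\varepsilon_i\sum_{l<i}A_{il}\varepsilon_l,\qquad U_2=\sum_iA_{ii}\big(\varepsilon_i^2\one\{\varepsilon_i^2\leq x\}-\E[\varepsilon^2\one\{\varepsilon^2\leq x\}]\big),
\]
and $U_3$ is defined like $U_2$ with the events $\{\varepsilon_i^2>x\}$. For martingale differences, the inequalities of Burkholder and Minkowski give $\|\sum_id_i\|_{L^4}^2\leq C\sum_i\|d_i\|_{L^4}^2$. Applying this to the outer and then to the inner sum yields $\E U_1^4\leq Cx^2$. Direct expansion gives
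\[
\E U_2^4\leq16x\,\E[\varepsilon^8\one\{\varepsilon^2\leq x\}]+3\kappa^2x^2,\qquad\E|U_3|\leq2x\,\E[\varepsilon^2\one\{\varepsilon^2>x\}].
\]
Consequently
\[
\E(|U(x)|-\delta x/3)_+\leq2x\,\E[\varepsilon^2\one\{\varepsilon^2>x\}]+C\delta^{-3}\big(x^{-1}+x^{-2}\E[\varepsilon^8\one\{\varepsilon^2\leq x\}]\big).
\]
Let $x_k=(1+\delta/3)^k$ for $k\geq0$, and $S=\sum_k(|U(x_k)|-\delta x_k/3)_+$. For every $z>0$,
\[
\sum_kx_k^{-1}\leq\frac C\delta,\qquad\sum_{x_k<z}x_k\leq\frac{Cz}\delta,\qquad\sum_{x_k\geq z}x_k^{-2}\leq\frac C{\delta z^2}.
\]
Taking $z=\varepsilon^2$ and using \textbf{A1}, we get $\E S\leq C\delta^{-4}$. If $x_k\leq x\leq\min(x_{k+1},\bar x)$, monotonicity gives
\[
(1-\delta/3)x_k-S\leq\boldsymbol\varepsilon^\top A(x)\boldsymbol\varepsilon\leq(1+\delta/3)x_{k+1}+S ,
\]
so that $|U(x)|\leq\delta x+S$. If $x\leq1$, then $|U(x)|\leq1+\boldsymbol\varepsilon^\top A(1)\boldsymbol\varepsilon$, whose mean is at most $2$.

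\paragraph{Proof of \eqref{n2}.}
We use the following case of M\'oricz \cite[Theorem 1]{Mo}. If $c_j\geq0$ and random variables $\zeta_j$ satisfy $\E(\sum_{l<j\leq m}\zeta_j)^4\leq(\sum_{l<j\leq m}c_j)^2$ for all $l<m$, then $\E\max_m(\sum_{j\leq m}\zeta_j)^4\leq C(\sum_jc_j)^2$ with an absolute constant.

The sum $\sum_{l<j\leq m}s_je_j$ is a linear form in $\boldsymbol\varepsilon$, so its fourth moment is at most $(\kappa+3)(\sum_{l<j\leq m}s_j^2)^2$. Let $B_m=\sum_{j>m}s_j^2$ and $Z_m=\sum_{j>m}s_je_j$. Reversing the order of the indices, we obtain
\[
\E\max\{Z_m^4:B_m\leq x\}\leq Cx^2\qquad\text{for all }x>0 .
\]
Let $x_k=2^k\delta^{-2}$. The indices with $B_m\leq x_0$ contribute at most $C\sqrt{x_0}=C/\delta$ to \eqref{n2}. Those with $x_{k-1}<B_m\leq x_k$ contribute at most $Cx_k^2/(\delta x_{k-1})^3\leq C2^{-k}/\delta$. Summing over $k$ gives the result.

\paragraph{Proof of \eqref{n3}.}
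Let $n'=\lceil n/2\rceil$. We may assume $\delta n'\geq2$, since otherwise the bound is trivial. In $\operatorname{span}\{v_j:j>\lfloor n/2\rfloor\}$, choose a subspace of dimension $n'-1$ orthogonal to $\sum_js_jv_j$, and let $P$ be the orthogonal projector onto it. Then $n'\hat\sigma^2\geq\boldsymbol\varepsilon^\top P\boldsymbol\varepsilon$. This quadratic form has mean $n'-1\geq(1-\delta/2)n'$ and variance at most $(\kappa+1)n'$. Chebyshev's inequality ends the proof.\qed

\subsection{Comparison of the empirical and theoretical norms}\label{sec:G}

For $t>0$ let $D_t=\Gamma+tI$ and $\cN(t)=\sum_j\lambda_j/(\lambda_j+t)$. This normalization is standard for spectral methods; see~\cite{BM,CW,HW}. For every $m$,
\begin{equation}\label{eff}
t\cN(t)\leq\min(\tr\Gamma,\ mt+\Lambda_m).
\end{equation}
Under \textbf{A2}, Minkowski's inequality gives $\E(\sum_jc_j\xi_j^2)^2\leq\kappa(\sum_jc_j)^2$ for $c_j\geq0$. In particular
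\begin{equation}\label{mom}
\E\|D_t^{-1/2}X\|^4\leq\kappa\cN(t)^2,\qquad\E\|X-\Pi_mX\|^4\leq\kappa\Lambda_m^2 .
\end{equation}
Part (a) of the next lemma follows the truncation method for lower bounds on empirical quadratic forms; see Koltchinskii and Mendelson~\cite{KM}, and Oliveira~\cite{O} for related fourth-moment bounds.

\begin{lemma}\label{lem:G}
Let $\eta\in(0,1/2]$.
\begin{enumerate}
\item[(a)] Under \textbf{A3}, with $\mu_\eta=256\kappa\tr\Gamma/(\eta^3n)$, we have $\Pb(G(\eta,\mu_\eta)^c)\leq2\kappa^2/(\eta^4n)$.
\item[(b)] Under \textbf{A2} and \textbf{A4}, with $M=\lceil\sqrt n/\ln n\rceil$, we have $\Pb(G(\eta,\eta\lambda_M)^c)\leq C'_\eta/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By homogeneity, it is enough to show that $\|f\|_{\Gamma_n}^2\geq1-\eta$ on
\[
\mathcal F=\{f:\|f\|_\Gamma=1,\ \|f\|^2\leq1/\mu_\eta\}.
\]
Let $\phi(x)=\min(x^2,\kappa/\eta)$. Since $x^2-\phi(x)\leq\eta x^4/(4\kappa)$, we have $\E\phi(\langle X,f\rangle)\geq1-\eta/4$ on $\mathcal F$. Put
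\[
W=\sup_{f\in\mathcal F}\Big\{\E\phi(\langle X,f\rangle)-\frac1n\sum_i\phi(\langle X_i,f\rangle)\Big\}.
\]
The function $\phi$ is Lipschitz with constant $2\sqrt{\kappa/\eta}$. Symmetrization and the contraction principle \cite[Chapter 11]{BLM} give
\[
\E W\leq4\sqrt{\kappa/\eta}\,\sqrt{\tr\Gamma/(n\mu_\eta)}=\eta/4 .
\]
Changing one $X_i$ changes $W$ by at most $\kappa/(\eta n)$. The bounded differences inequality then gives $\Pb(W>3\eta/4)\leq\exp(-n\eta^4/(2\kappa^2))$, which proves (a).

(b) Let $D=D_{\lambda_M}$, $N=\cN(\lambda_M)\leq(1+c_0)M$, $U_i=D^{-1/2}X_i$ and $K=2\kappa N^2/\eta$. Put $A_i=U_i\otimes U_i\,\one\{\|U_i\|^2\leq K\}$. By \eqref{mom}, the truncation changes the mean by at most $\kappa N^2/K=\eta/2$ in operator norm. Hence
\[
D^{-1/2}(\Gamma-\Gamma_n)D^{-1/2}\leq(\eta/2+H)I,\qquad H=\Big\|\frac1n\sum_i(A_i-\E A_i)\Big\|_{HS},
\]
and $G(\eta,\eta\lambda_M)$ holds as soon as $H\leq\eta/2$.

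Bernstein's inequality in a Hilbert space \cite[Theorem 2.5]{Bo} applies to i.i.d.\ centred variables with $\|\zeta_i\|\leq b$ and $\E\|\zeta_i\|^2\leq v$. It gives $\Pb(\|n^{-1}\sum_i\zeta_i\|\geq x)\leq2\exp(-nx^2/(2v+2bx))$. With $b=2K$ and $v=\kappa N^2$, we find
\[
\Pb(H>\eta/2)\leq2\exp\Big(-\frac{n\eta^2}{24\kappa N^2}\Big)\leq2\exp\Big(-\frac{\eta^2\ln^2n}{96\kappa(1+c_0)^2}\Big)\leq\frac{C'_\eta}n.\qedhere
\]
\end{proof}

\appendix
\section{Perturbation bounds without spacing conditions}

Let $\Delta=\Gamma_n-\Gamma$ and $H_m=\|(I-\Pi_m)\Delta(I-\Pi_m)\|_{HS}$. The operator $\Delta$ is an average of i.i.d.\ centred terms. Under \textbf{A2}, \eqref{mom} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{var}
\E H_m^2\leq\frac{\kappa\Lambda_m^2}n,\qquad\E\|D_t^{-1/2}\Delta D_t^{-1/2}\|_{HS}^2\leq\frac{\kappa\cN(t)^2}n,\qquad\E\|D_t^{-1/2}\Delta f\|^2\leq\frac{\kappa^*\cN(t)}n\|f\|_\Gamma^2 .
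\end{equation}
In the last inequality $f$ is deterministic. Under \textbf{A3} it holds for every $f$, with $\kappa^*=\kappa$. Under \textbf{A2} it holds for $f\in S_m$, with $\kappa^*=\kappa m$, because $\|\langle X,f\rangle\|_{L^4}\leq\kappa^{1/4}\sqrt m\,\|f\|_\Gamma$ for such $f$.

The two series below are instances of the classical solution of Sylvester's equation \cite[Section VII.2]{Bh}. In both, $\Delta$ acts on deterministic vectors only, which is why \eqref{var} suffices. We write $\|\cdot\|_\infty$ for the operator norm.

\subsection{Upper bounds for the empirical bias and dimension}

\begin{lemma}\label{lem:direct}
Assume \textbf{A2}. Let $\eta\in(0,1/2]$, $m\geq1$, $t=(1-\eta/2)\lambda_m$, $k=\#\{j:\hat\lambda_j>t\}$ and $\hat Q=I-\hat\Pi_k$.
\begin{enumerate}
\item[(a)] $\E k\leq d_\eta(m)$.
\item[(b)] Under \textbf{A3}, $t\,\E\|\hat Q\Pi_m\beta\|^2\leq C_\eta\tr\Gamma\,\|\beta\|^2/n$.
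\item[(c)] Under \textbf{A4}, if $M=\lceil\sqrt n/\ln n\rceil$ and $\lambda_m\geq4\lambda_M$, then
\[
t\,\E\|\hat Q\Pi_m\beta\|^2\leq C'_\eta(1+m^2\lambda_m)\frac{\|\beta\|^2}n,\qquad\E[\hat\lambda_{M+1}\one\{k>M\}]\leq C'\frac{m^2\lambda_m}n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P=I-\Pi_{m_\eta}$. By the min--max principle, $\hat\lambda_{m_\eta+i}$ is at most the $i$th eigenvalue of $P\Gamma_nP$. Since $\|P\Gamma P\|_\infty\leq(1-\eta)\lambda_m$, the inequality $\hat\lambda_{m_\eta+i}>t$ forces the $i$th singular value of $P\Delta P$ to exceed $\eta\lambda_m/2$. Hence $k\leq m_\eta+4H_{m_\eta}^2/(\eta\lambda_m)^2$. We conclude by \eqref{var} and $\Lambda_{m_\eta}\leq\Lambda_m$.

For (b) and (c), let $G$ be an event on which $\Gamma\leq2\Gamma_n+2tI$, that is, $D_t\leq2\Gamma_n+3tI$. Put $f_l=\Gamma^{-l}\Pi_m\beta\in S_m$. We have
\[
\Gamma_n^l\hat Qf_l-\Gamma_n^{l+1}\hat Qf_{l+1}=-\Gamma_n^l\hat Q\Delta f_{l+1},\qquad\|\Gamma_n^l\hat Qf_l\|\leq(t/\lambda_m)^l\|\beta\|\to0 .
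\]
Summing over $l$ gives
\[
\hat Q\Pi_m\beta=-\sum_{l\geq0}\big(\Gamma_n^l\hat QD_t^{1/2}\big)\,D_t^{-1/2}\Delta f_{l+1}.
\]
On $G$ we have $\hat QD_t\hat Q\leq5tI$, so $\|\Gamma_n^l\hat QD_t^{1/2}\|_\infty\leq\sqrt5\,t^{l+1/2}$. Moreover $\|f_{l+1}\|_\Gamma\leq\lambda_m^{-l-1/2}\|\beta\|$ and $\sum_l(t/\lambda_m)^l=2/\eta$. We use Minkowski's inequality and \eqref{var} on $G$, and $t\leq\lambda_1$ on $G^c$. This gives
\begin{equation}\label{leak}
t\,\E\|\hat Q\Pi_m\beta\|^2\leq\Big(\frac{20\kappa^*t\cN(t)}{\eta^2n}+\lambda_1\Pb(G^c)\Big)\|\beta\|^2 .
\end{equation}

(b) If $t\leq\mu_{1/2}$, the left side of \eqref{leak} is at most $\mu_{1/2}\|\beta\|^2$. Otherwise take $G=G(1/2,\mu_{1/2})$ and $\kappa^*=\kappa$, and use \eqref{eff} and Lemma~\ref{lem:G}(a).

(c) Here $t\geq2\lambda_M$, so we may take $G=G(1/2,\lambda_M/2)$ and $\kappa^*=\kappa m$. By \eqref{eff}, $t\cN(t)\leq(1+c_0)m\lambda_m$, and Lemma~\ref{lem:G}(b) gives the first bound. Next, $\hat\lambda_{M+1}\leq\lambda_{M+1}+H_M\leq t/2+H_M$. On $\{k>M\}$ we thus have $H_M>t/2$ and $\hat\lambda_{M+1}\leq2H_M\leq4H_M^2/t$. The second bound follows from \eqref{var} and $\Lambda_M\leq\Lambda_m\leq c_0m\lambda_m$.
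\end{proof}

\subsection{Lower bounds for the bias and variance of FPCR}

\begin{lemma}\label{lem:reverse}
Assume \textbf{A3} and \textbf{A4}. Let $\eta\in(0,1/2]$ and let $m\geq1$ satisfy $\lambda_m\geq4\mu_{\eta/4}/\eta$. With $V_m$ as in the proof of Theorem~\ref{th2},
\[
b_{m_\eta}\leq(1+\eta)\E\|\beta-\hat\Pi_m\beta\|_\Gamma^2+C_\eta\tr\Gamma\,\frac{\|\beta\|^2}n,\qquad
\E V_m\geq m\Big(1-5(1+2c_0)\sqrt{\frac{\kappa m}n}\Big)-C_\eta .
\]
\end{lemma}

\begin{proof}
Let $t=(1-\eta/2)\lambda_m$ and $G=G(\eta/4,\mu_{\eta/4})$, so that $\Pb(G^c)\leq C_\eta/n$. On $G$ we have $\hat\lambda_m\geq t$ and $D_t\leq2\Gamma_n+3tI$. Hence, on $G$,
\begin{equation}\label{inv}
\|\Gamma_n^{-l}\hat\Pi_mD_t^{1/2}\|_\infty\leq\sqrt5\,t^{1/2-l}\qquad\text{for all real }l\geq1/2 .
\end{equation}

Let $f=\beta-\Pi_{m_\eta}\beta$. It involves only eigenvalues $\lambda_j\leq(1-\eta)\lambda_m\leq(1-\eta/2)t$. On $G$ the following series therefore telescopes and converges:
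\[
\hat\Pi_m\Gamma f=\sum_{l\geq1}\Gamma_n^{-l}\hat\Pi_m\Delta\Gamma^lf .
\]
On $G$ we use \eqref{inv}, \eqref{var} and $\|\Gamma^lf\|_\Gamma\leq((1-\eta/2)t)^l\|f\|_\Gamma$. On $G^c$ we use $\|\Gamma f\|^2\leq\lambda_1\|f\|_\Gamma^2$. As for \eqref{leak}, this gives $\E\|\hat\Pi_m\Gamma f\|^2\leq C_\eta\tr\Gamma\,\|f\|_\Gamma^2/n$. Now
\[
\|f\|_\Gamma^2=\langle\Gamma f,\beta\rangle=\langle\Gamma f,\beta-\hat\Pi_m\beta\rangle+\langle\hat\Pi_m\Gamma f,\beta\rangle .
\]
Taking expectations and applying the Cauchy--Schwarz inequality, we get
\[
\|f\|_\Gamma\leq\big(\E\|\beta-\hat\Pi_m\beta\|_\Gamma^2\big)^{1/2}+C_\eta(\tr\Gamma/n)^{1/2}\|\beta\| .
\]
Squaring proves the first claim.

On $G$ we have $m-V_m=\tr(\Delta\Gamma_n^{-1}\hat\Pi_m)$. The operator $D_t^{1/2}\Gamma_n^{-1}\hat\Pi_mD_t^{1/2}$ has rank $m$, and its norm is at most $5$ by \eqref{inv} with $l=1/2$. So $|m-V_m|\leq5\sqrt m\,\|D_t^{-1/2}\Delta D_t^{-1/2}\|_{HS}$ on $G$. Since $V_m\geq0$, \eqref{var} yields
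\[
\E V_m\geq m-m\Pb(G^c)-5\cN(t)\sqrt{\kappa m/n}.
\]
Finally $m\leq\tr\Gamma/\lambda_m\leq n$, and $\cN(t)\leq(1+2c_0)m$ by \eqref{eff}.
\end{proof}

\end{document}
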